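\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frz}{{\mathfrak z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\ad}{ad}
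\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Prime ideals in Iwasawa algebras of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$ and $G$ a $p$-valuable group with Lie algebra $\frg$. We determine when all faithful prime ideals of the Iwasawa algebra $KG$ come from the centre of $G$ and from finite dimensional representations of its semisimple factors. This happens if and only if no noncentral minimal ideal of $\frg$ has the same centraliser as an element of the second centre. In particular, the conjecture that faithful primes of soluble Iwasawa algebras are controlled by the centre holds for $KG$ whenever $\frg$ is nilpotent or algebraic, and it fails for a uniform group of dimension four.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Qp$ with valuation ring $o$. Let $G$ be a $p$-valuable group, for instance a uniform pro-$p$ group, with centre $Z$ and Lie algebra $\frg$. Let $KG=K\otimes_o o[[G]]$ be its Iwasawa algebra over $K$.

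\vskip8pt

The prime ideals of $KG$ correspond to those of $o[[G]]$ which do not contain $p$. A prime $P$ is called \emph{faithful} if $G$ injects into $KG/P$, and it is \emph{controlled} by a closed normal subgroup $H$ if $P=(P\cap KH)KG$. For soluble $G$ it has been conjectured that every faithful prime is controlled by $Z$. The conjecture is formulated by A. Jones (\cite{Jo2}, Conj. 1.2 and \S1.2), who traces it to a question of Ardakov-Brown (\cite{AB}, Question N); see also \cite{JW}, Conj. A. Its analogue modulo $p$ was proved by K. Ardakov for nilpotent groups (\cite{Ar3}) and by Jones for the groups $\Zp^d\rtimes\Zp$ (\cite{Jo1}). In characteristic zero it has remained open even for nilpotent $G$. For such groups Jones proved it for primitive ideals and showed that all faithful primes are controlled by an abelian normal subgroup (\cite{Jo2}). Recently Jones-Woods settled further nilpotent cases, among them the positive root subalgebras of split semisimple algebras without factors of type $C$ (\cite{JW}). If $G$ is not soluble, finite dimensional representations give additional primes. For split simple $\frg$ of type $A$ or $D$, under some restrictions on $p$ and $K$, S. Mann showed that they give all nonzero ones (see \cite{Mann}), following a programme of Ardakov-Wadsley (\cite{AW2}).

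\vskip8pt

The purpose of this paper is to decide the characteristic zero question for every $p$-valuable group. We call $\frg$ \emph{resonant} if some noncentral minimal ideal of $\frg$ has the same centraliser as some element of the second centre of $\frg$. For soluble $G$ our main result (Thm. \ref{main}) says that all faithful primes of $KG$ are controlled by $Z$ if and only if $\frg$ is not resonant. For general $G$ the same criterion holds, provided one enlarges $Z$ by those simple factors of $G$ whose image in $KG/P$ spans a finite dimensional algebra. Nilpotent Lie algebras and Lie algebras of linear algebraic groups are never resonant. So the conjecture is true for all nilpotent groups, and for all $p$-valuable open subgroups of soluble algebraic groups. On the other hand it is false for a uniform group $\Zp^3\rtimes\Zp$ (Example \ref{counter}).

\vskip8pt

The criterion comes out of the principle on which T. Schmidt based his theory of Verma modules over the Arens-Michael envelope $\hat U(\frg)$ (\cite{Sch}), and which goes back to T. F\'eaux de Lacroix (\cite{Fe}). Over a $p$-adic field a lattice of weights is relatively compact, and so a closed invariant subspace contains the weight components of its elements. We apply this principle to the adjoint action on an ideal. Here the second centre contributes a continuous family of weights, and the discrete weights can be separated only modulo this family. Resonance is the situation in which a discrete weight is absorbed by it.

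\vskip8pt

Two steps precede the weight argument, and they already suffice for nilpotent groups. First we embed $KG/P$ in a prime Banach algebra and consider the images of the Banach algebras $U_r(\frg)$ which define $\hat U(\frg)$. The elements of $G$ which become inner on the quotient rings of all these images form a subgroup controlling $P$. The finite radius of convergence of the exponential series forces its Lie algebra to be reductive. This leaves an invariant prime in a commutative Iwasawa algebra. We then use Kummer theory to continue a generic character of that prime along its orbits, and apply Liouville's theorem.

\vskip8pt

The division into a noncommutative and a commutative step is modelled on the theory of polycyclic group rings (\cite{Ro}). Inner automorphisms of quotient rings are a standard tool for crossed products (\cite{Pa}), and crossed products of completed enveloping algebras were applied to $KG$ in \cite{AW1} and \cite{Jo2}. The commutative step is a rigidity statement for formal tori, of the kind proved in other settings by Chai (\cite{Ch}) and Esnault-Kerz (\cite{EK}). An appendix contains a proof of the known facts on controlling subgroups which we use.

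\section{Compact sets of weights}

Let $F$ be a complete valued extension field of $K$ and $V$ a finite dimensional $F$-vector space with dual $V^*$. A \emph{measure} on a compact space $\Pi$ is a continuous linear form on the Banach space $C(\Pi,F)$. For measures which are sums of point masses, the next statement expresses the separation of weight components used in \cite{Sch}, \S2 (cf. \cite{Fe}, Satz 1.3.19).

\begin{prop}\label{laplace}
Let $m$ be a measure on a compact subset $\Pi\subseteq V^*$. If $\int_\Pi e^{\lambda(X)}dm(\lambda)=0$ for all $X$ near $0$ in $V$, then $m=0$.
\end{prop}
\begin{proof}
Expanding in $X$ shows that $m$ kills all polynomial functions. These are dense in $C(\Pi,F)$ by the nonarchimedean Stone-Weierstrass theorem (\cite{Ka}).
\end{proof}

Let $A$ be a $\Zp$-lattice in a finite dimensional $\Qp$-vector space $\fra$, and let $\beta:\fra\to V^*$ be $\Qp$-linear with image $M$. Let $\mu_1,\dots,\mu_k\in V^*$ and write $\alpha\mu=\sum_i\alpha_i\mu_i$ for $\alpha\in\mathbb N_0^k$.

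\begin{cor}\label{separate}
Let $f$ be a measure on $A$ and $(c_\alpha)_\alpha$ a family tending to zero in $C(A,F)$. Suppose that
$$\sum_\alpha\int_A e^{(\alpha\mu+\beta(Y))(X)}c_\alpha(Y)\,df(Y)=0$$
for all $X$ near $0$ in $V$. Then $\sum_{\alpha\mu\in\lambda+M}\int_Ac_\alpha\,df=0$ for every $\lambda\in V^*$.
\end{cor}
\begin{proof}
The set $\Pi=\sum_i\Zp\mu_i+\beta(A)$ is compact. By the proposition, the measure
$$\varphi\longmapsto\sum_\alpha\int_A\varphi(\alpha\mu+\beta(Y))c_\alpha(Y)\,df(Y)$$
on $\Pi$ is zero. Let $\varphi_\epsilon$ be the characteristic function of the set of points at distance $\leq\epsilon$ from $\lambda+M$. It is locally constant and invariant under $M$, so $\sum_\alpha\varphi_\epsilon(\alpha\mu)\int c_\alpha df=0$. Being finite dimensional over $\Qp$, the space $M$ is closed. Now let $\epsilon\to0$.
\end{proof}

\section{Banach completions and control}

Ideals are two-sided unless stated otherwise, and noetherian means left and right noetherian. An element is \emph{regular} if it is not a zero divisor on either side. By Goldie's theorem a prime noetherian ring has a simple artinian ring of quotients, and each of its nonzero ideals contains a regular element (\cite{MR}, \S2.3). We normalise $|p|=p^{-1}$ and put $\theta=p^{-1/(p-1)}$.

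\subsection{Noetherian Banach algebras}

Over a noetherian $K$-Banach algebra every finitely generated module has a canonical Banach topology. Its submodules are closed, and homomorphisms between such modules are continuous and strict (\cite{ST}, Prop. 2.1). In particular, an injective homomorphism is bounded below.

\begin{lemma}\label{quasinil}
An element $w$ of a noetherian Banach algebra $B$ with $\|w^k\|^{1/k}\to0$ is nilpotent.
\end{lemma}
\begin{proof}
Let $J$ be the right ideal of all $b$ with $w^kb=0$ for some $k$. Left multiplication by $w$ is an injective endomorphism of $B/J$. Hence there is $C>0$ with $\|w^k\|\geq C^k\|1+J\|$ for all $k$, which forces $1\in J$.
\end{proof}

\subsection{Iwasawa algebras}

Let $G$ be any compact $p$-adic Lie group. Then $KG$ is a noetherian Banach algebra with unit ball $o[[G]]$. Its elements are the $K$-valued measures on $G$, so they can be multiplied by continuous functions $\varphi:G\to K$. We write $\varphi f$ for this product. If $\varphi$ is a homomorphism to $\Zp$, then $f\mapsto\varphi f$ is a derivation of $KG$. The following is essentially \cite{Ar2}, Thm. A (cf. \cite{JW}, \S2.3); it is proved in the appendix.

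\begin{prop}\label{control}
Let $I$ be an ideal of $KG$ and $H$ a closed normal subgroup.
\begin{itemize}
\item[(i)] $H$ controls $I$ if and only if $\varphi I\subseteq I$ for all locally constant functions $\varphi$ on $G/H$.
\item[(ii)] There is a smallest closed normal subgroup $I^\chi$ controlling $I$.
\item[(iii)] If $G/H\simeq\Zp^k$ and $\varphi I\subseteq I$ for all continuous homomorphisms $\varphi:G/H\to\Zp$, then $H$ controls $I$.
\end{itemize}
\end{prop}

\subsection{$p$-valuable groups}

From now on $G$ is $p$-valuable, i.e. complete and of finite rank with respect to some $p$-valuation. We recall some consequences of Lazard's theory (\cite{La}, III.3 and IV.3.2). The logarithm identifies $G$ with a compact open subset of $\frg$, the group law is given by the Campbell-Hausdorff series, and $\Ad(g)=\exp(\ad\log g)$. For an ideal $\frh\subseteq\frg$ the set
$$G_\frh:=\{g\in G:\log g\in\frh\}$$
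is therefore a closed normal subgroup with torsion free quotient. It is the largest closed subgroup with Lie algebra $\frh$, and $(G_\frh,G_{\frh'})\subseteq G_{[\frh,\frh']}$. We have $Z=G_\frz$, where $\frz$ is the centre of $\frg$.

\vskip8pt

The $p$-valuation may be chosen with rational values. It induces a norm on $\frg$ such that $\|[X,Y]\|\leq\|X\|\|Y\|$ and $\|\log g\|<\theta$. Fix a finite extension $L$ of $K$ whose value group contains the values of this norm, and which splits a Cartan subalgebra of each (nonabelian) simple ideal of $\frg$. The unit ball $\cL$ of $\frg_L=L\otimes_{\Qp}\frg$ is a lattice, and there is $\kappa\in L$ with
\begin{equation}\label{lattice}
[\cL,\cL]\subseteq\cL,\qquad\log G\subseteq\kappa\cL,\qquad|\kappa|<\theta.
\end{equation}

\begin{dfn}
For a prime ideal $P$ of $KG$, let $\frs_P$ be the largest semisimple ideal $\frs\subseteq\frg$ such that $P\cap KG_\frs$ has finite codimension in $KG_\frs$.
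\end{dfn}

It is the sum of the simple ideals with this property, since the corresponding subgroups commute and their product is open in the subgroup attached to the sum. If $G$ is soluble then $\frs_P=0$.

\subsection{A prime completion}

Until the end of subsection \ref{secweights} we fix a faithful prime $P$ of $KG$. Let $D$ be the algebra of $L$-valued locally analytic distributions on $G$. It contains $\frg$ and $KG$, and $L[G]$ is dense in it. It is a Fr\'echet-Stein algebra $\varprojlim D_r$, the noetherian Banach algebras $D_r$ being flat over $D$, and it is faithfully flat over $LG$, hence over $KG$ (\cite{ST}, Remark 3.2, Thm. 5.1 and Thm. 5.2).

\begin{lemma}
There is a prime noetherian $L$-Banach algebra $B$ and a continuous homomorphism $\tau:D\to B$ with dense image such that $KG\cap\ker\tau=P$.
\end{lemma}
\begin{proof}
The coadmissible module $D/DP$ is nonzero, so $\bar D=D_r/D_rP\neq0$ for some $r$. The closed left ideal $D_rP$ is stable under right multiplication by $G$, so $\bar D$ is a ring. If $x\in KG$ is regular modulo $P$, then right multiplication by $x$ is injective on $\bar D$, by flatness. Choose an ideal of $\bar D$ which is maximal among the right annihilators of nonzero right ideals. It is prime; let $B$ be the quotient. The kernel of $KG\to B$ contains $P$ and contains no element which is regular modulo $P$. So it equals $P$.
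\end{proof}

We have $\tau(f)=\int_G\tau(g)\,df(g)$ for $f\in KG$, and $\tau(g)=\exp\tau(\log g)$ for $g$ near $1$. As $P$ is faithful, $\tau$ is injective on $\frg$ (though possibly not on $\frg_L$). We let $G$ act on $B$ by conjugation.

\begin{lemma}\label{products}
If $J\subseteq B$ is a $G$-stable additive subgroup, then $JB$ is an ideal. A finite product of nonzero $G$-stable additive subgroups is nonzero.
\end{lemma}
\begin{proof}
The right ideal $JB$ is closed and stable under left multiplication by $\tau(G)$, which spans a dense subspace. If $J_1\cdots J_k=0$, it follows that $(J_1B)\cdots(J_kB)=0$, so some $J_i$ is zero.
\end{proof}

\subsection{Completed enveloping algebras}

For $n\geq0$ let $U_n$ be the completion of $U(\frg_L)$ for the norm with unit ball $U(p^n\cL)$. This is the noetherian Banach algebra $U_r(\frg_L)$ of \cite{Sch}, \S3.2 with $r=p^n$, and $\varprojlim U_n$ is the Arens-Michael envelope. Fix $n_0$ such that $\tau(p^{n_0}\cL)$ lies in the unit ball of $B$. For $n\geq n_0$ the map $\tau$ extends from $U(\frg_L)$ to $U_n$. Let $R_n\subseteq B$ be the image of $U_n$, with the quotient norm $\|\cdot\|_n$. The inclusions $R_{n+1}\subseteq R_n\subseteq B$ are continuous.

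\begin{lemma}\label{Rn}
Let $n\geq n_0$.
\begin{itemize}
\item[(i)] $R_n$ and all its ideals are $G$-stable.
\item[(ii)] $\tau(KG_n)\subseteq R_n$ for some open normal subgroup $G_n$ of $G$.
\item[(iii)] $R_n$ is prime, and its regular elements are regular in $B$.
\end{itemize}
\end{lemma}
\begin{proof}
By (\ref{lattice}) the inner derivation $\ad\log g$ of $U_n$ has norm $<\theta$. Its exponential is the automorphism extending $\Ad(g)$. Since ideals are closed, (i) follows. For $g$ in a small open normal subgroup, $\tau(g)=\exp\tau(\log g)$ is a continuous function with values in $R_n$. Integrating it gives (ii).

By (i) and Lem. \ref{products} the ring $R_n$ is prime. Let $J$ be the set of $b\in B$ such that $cb=0$ for some regular $c\in R_n$. Finitely many regular elements of $R_n$ have a regular common left multiple. So $J$ is a right ideal of $B$ and, being finitely generated, satisfies $cJ=0$ for a single regular $c$. It is $G$-stable, hence an ideal, and so $J=0$ because $B$ is prime. The other side is symmetric.
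\end{proof}

\subsection{Inner automorphisms}

Let $Q$ be the quotient ring of $B$. By Lem. \ref{Rn} it contains the quotient ring $Q_n$ of $R_n$. Let $\cC$ be the centraliser of $\tau(\frg)$ in $Q$. An element $c^{-1}d=d'c'^{-1}$ of $Q$ commutes with $x\in B$ if and only if $dxc'=cxd'$, which is a closed condition on $x$. Hence $\cC$ centralises $R_n$ and $Q_n$. It follows that
$$H_n:=\{g\in G:\tau(g)\in Q_n^\times\cC^\times\}$$
is a normal subgroup of $G$ containing $G_n$. Put $H=\bigcap_{n\geq n_0}H_n$.

\begin{lemma}\label{Hcontrols}
The subgroup $H$ controls $P$.
\end{lemma}
\begin{proof}
Each $Q_n\tau(g)=\tau(g)Q_n$ is a simple $Q_n$-bimodule. A bimodule isomorphism $Q_n\tau(g)\to Q_n\tau(h)$ sends $\tau(g)$ to $u\tau(h)$ with $u\in Q_n^\times$ and $\tau(g)^{-1}u\tau(h)\in\cC^\times$. It can thus exist only if $g^{-1}h\in H_n$. The semisimple bimodules $\sum_{g\in\gamma}Q_n\tau(g)$, for $\gamma\in G/H_n$, therefore have no constituent in common, and their sum in $Q$ is direct. For $f\in P$ the element $\tau(1_\gamma f)$ lies in the summand indexed by $\gamma$, by Lem. \ref{Rn}(ii). Since $\sum_\gamma\tau(1_\gamma f)=0$, we get $1_\gamma f\in P$ for all $\gamma$. By Prop. \ref{control} each $H_n$ controls $P$, and so does $H$.
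\end{proof}

\begin{prop}\label{flow}
Let $g\in H$ and $X\in\frg_L$. Suppose that $\ad X$ is nilpotent and that $W=X-\Ad(g)X$ commutes with $X$. Then $\tau(W)$ is nilpotent.
\end{prop}
\begin{proof}
Put $w=\tau(W)$, let $\delta$ be the derivation $[\tau(X),\cdot\,]$ of $Q$, and write $\delta^{[i]}=\delta^i/i!$. Fix $\rho>1$. Since $\ad X$ is nilpotent, there is $e\geq0$ such that $p^e(\ad X)^i/i!$ has norm $\leq\rho^{-i}$ on $\frg_L$ for all $i$. The Leibniz rule, applied to products of elements of $p^{l+e}\cL$, gives
\begin{equation}\label{loss}
\|\delta^{[i]}(x)\|_l\leq\rho^{-i}\|x\|_{l+e}\qquad(l\geq n_0,\ x\in R_{l+e}).
\end{equation}

Let $m=n_0+e$ and $n=n_0+2e$, and write $\tau(g)=uz$ with $u\in Q_n^\times$ and $z\in\cC^\times$. We have $\delta(\tau(g))=w\tau(g)$ and $\delta(z)=\delta(w)=0$, so $\delta^k(u)=w^ku$. Conjugation by $u$ agrees on $R_n$ with conjugation by $\tau(g)$. Hence
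$$I=\{x\in R_n:ux\in R_n\}$$
is an ideal of $R_n$, and in particular it is $\delta$-stable. It contains a regular element $a$, and $b=ua$ is regular as well. Moreover $I$ lies in the right ideal $I'=\{x\in R_m:ux\in R_m\}$ of $R_m$. Left multiplication by $u$ is a homomorphism of right $R_m$-modules $I'\to R_m$, so $\|ux\|_m\leq C\|x\|_m$ on $I'$ for some $C$.

The identity $e^{t\delta}(u)a=e^{t\delta}(u\,e^{-t\delta}(a))$ in $Q[[t]]$ reads
$$\frac{w^k}{k!}\,b=\sum_{i+j=k}(-1)^j\,\delta^{[i]}\big(u\,\delta^{[j]}(a)\big).$$
Here $\delta^{[j]}(a)\in I'$. Using (\ref{loss}) twice we obtain $\|w^kb\|_{n_0}\leq C\|a\|_n\rho^{-k}$. Right multiplication by $b$ is injective on $B$, hence bounded below. Therefore $\|w^k\|=O(\rho^{-k})$ in $B$. As $\rho$ was arbitrary, Lem. \ref{quasinil} applies.
\end{proof}

\begin{prop}\label{reductive}
There is an abelian ideal $\fra\subseteq\frg$ such that $G_{\frs_P\oplus\fra}$ controls $P$.
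\end{prop}
\begin{proof}
The Lie algebra $\frh$ of $H$ is an ideal of $\frg$. By Lem. \ref{Hcontrols} it suffices to show that $\frh$ is reductive with $[\frh,\frh]\subseteq\frs_P$. Note first that an abelian ideal $\frb\subseteq\frg$ which is spanned by elements with nilpotent image in $B$ is zero. Indeed, a power of $\tau(\frb)$ vanishes, so $\tau(\frb)=0$ by Lem. \ref{products}.

Let $\frn$ be the largest nilpotent ideal of $\frh$. It is an ideal of $\frg$, so its elements are ad-nilpotent on $\frg$. Let $\frn=\frn^1\supseteq\frn^2\supseteq\cdots$ be its lower central series, and suppose that the last nonzero term $\frn^c$ has $c\geq2$. Apply Prop. \ref{flow} to $X\in\frn^{c-1}$ and $g\in H\cap G_\frn$. The elements $W=[X,\log g]$ span $\frn^c$, contradicting the remark above. So $\frn$ is abelian. Now apply the proposition to $X\in\frn$ and any $g\in H$. The elements $W$ span a $G$-stable subspace of $\frn$, which must be zero. Thus $\frn$ is central in $\frh$, and $\frh$ is reductive.

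Let $\frs$ be a simple ideal of $[\frh,\frh]$; it is an ideal of $\frg$. Choose a Cartan subalgebra of $\frs$ which is split by $L$. For each root vector $X_\alpha\in\frs_L$ there is $g\in H$, with logarithm in this Cartan subalgebra, such that $\Ad(g)X_\alpha=qX_\alpha$ with $q\neq1$. So $\tau(X_\alpha)$ is nilpotent. The kernel of $\tau$ on $U(\frs_L)$ is stable under the automorphisms $\exp(\ad X_\alpha)$, so the elements $\exp(\ad X_\alpha)X_{-\alpha}$ have nilpotent image too. Together with the root vectors they span $\frs_L$. By the PBW theorem $\tau(U(\frs_L))$ is finite dimensional. It contains the image of an open subgroup of $G_\frs$, whence $\frs\subseteq\frs_P$.
\end{proof}

\section{Resonance and the main result}

\subsection{Resonant Lie algebras}\label{secres}

Let $\frz_2=\{Y\in\frg:[\frg,Y]\subseteq\frz\}$ be the second centre of $\frg$, and let $\frc(\cdot)$ denote centralisers in $\frg$.

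\begin{dfn}
The Lie algebra $\frg$ is \emph{resonant} if there are a minimal ideal $\frm\not\subseteq\frz$ and an element $Y\in\frz_2$ such that $\frc(\frm)=\frc(Y)$.
\end{dfn}

By the Jacobi identity $\frc(Y)$ contains $[\frg,\frg]$. So in this situation $\frg$ acts on $\frm$ by commuting operators. By Schur's lemma they generate a field, over which $\frm$ has dimension one.

\begin{lemma}\label{algebraic}
If $\ad\frg$ contains the semisimple parts of its elements, then no quotient of $\frg$ is resonant. This applies if $\frg$ is nilpotent or is the Lie algebra of a linear algebraic group over $\Qp$.
\end{lemma}
\begin{proof}
The hypothesis passes to quotients, so we need only consider $\frg$. Given $\frm$ and $Y$ as in the definition, choose $X\notin\frc(\frm)$. The semisimple part of $\ad X$ is invertible on $\frm$ and kills $Y$. It is inner, so $\frc(\frm)\neq\frc(Y)$, a contradiction.
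\end{proof}

\subsection{A generic character}

We return to the faithful prime $P$, and choose $\fra$ in Prop. \ref{reductive} of minimal dimension. The logarithm identifies $G_\fra$ with a lattice in $\fra$, and we write this group additively.

\begin{lemma}\label{generic}
There are a complete algebraically closed field $F\supseteq L$ and an injective $\Qp$-linear map $\xi:\fra\to F$ with the following properties. If $A=p^jG_\fra$ with $j$ large and $\frp=P\cap KA$, then
\begin{itemize}
\item[(i)] $\frp=\{f\in KA:\int_Ae^{\xi(Y)}df(Y)=0\}$; in particular $\frp$ is prime;
\item[(ii)] $\frp^\chi$ is open in $A$.
\end{itemize}
\end{lemma}
\begin{proof}
We shall use twice that minimal primes of an algebra over a field of characteristic zero are stable under all derivations (\cite{Di}, 3.3.3).

The closure of $U(\fra_L)$ in $U_{n_0}$ is a Tate algebra. Let $\cT$ be its image in $B$, with the quotient norm. The minimal primes of $\cT$ are closed and stable under $\ad\frg$. As in Lem. \ref{Rn}(i) they are therefore $G$-stable. Some product of them is zero, so $\cT$ is a domain by Lem. \ref{products}. Choose a Noether normalisation of the affinoid algebra $\cT$ and extend its Gauss norm to the fraction field of $\cT$. This yields a continuous embedding of $\cT$ in a complete algebraically closed field $F$. Let $\xi$ be the composite $\fra\to\cT\to F$. For large $j$ and $f\in KA$ the integral $\tau(f)=\int_Ae^{\tau(Y)}df(Y)$ converges in $\cT$, which proves (i).

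The Lie algebra $\fra'$ of $\frp^\chi$ is $G$-stable, hence an ideal of $\frg$. Put
$$S=G_{\frs_P},\qquad N'=G_{\frs_P\oplus\fra'},\qquad N=G_{\frs_P\oplus\fra}.$$
Then $N/N'\simeq\Zp^k$ for some $k$, the subgroup $A$ is central in $N$, and $S\times A$ is open in $N$. Let $I$ be the ideal of $KN$ generated by $\frp$ and $P\cap KS$. By the definition of $\frs_P$, the ring $KN/I$ is a finitely generated module over $KA/\frp$.

Lem. \ref{products} shows that $P\cap KN$ is prime among the $G$-stable ideals of the noetherian ring $KN$. It is thus the intersection of a finite $G$-orbit of primes $P_i$. The primes $P_i\cap KA$ are conjugate and intersect in the $G$-stable prime $\frp$, so they all equal $\frp$. By incomparability for finite algebras over a central subring, each $P_i$ is minimal over $I$.

Now $I$ is generated by elements of $KN'$. It is therefore stable under the derivation $f\mapsto\varphi f$ for every continuous homomorphism $\varphi:N/N'\to\Zp$. The same then holds for the $P_i$ and for $P\cap KN$. By Prop. \ref{control}(iii), $N'$ controls $P\cap KN$, and hence $P$. Minimality gives $\fra'=\fra$.
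\end{proof}

We extend $\xi$ linearly to $\fra_F$ and fix $A$ and $\frp$ as in the lemma. For $f\in\frp$ we have
\begin{equation}\label{invariance}
\int_A\exp\big(\xi(e^{\ad X}Y)\big)\,df(Y)=0\qquad\text{for all $X$ near $0$ in $\frg_F$.}
\end{equation}
Indeed, the left side is a convergent power series in $X$, and it vanishes near $0$ in $\frg$ because $\frp$ is $G$-stable.

\subsection{Analytic continuation}

Let $\cR\subseteq F[[t]]$ be a subalgebra with a Banach algebra norm for which all Taylor coefficients are continuous, and let $\cF$ be its fraction field. Let $\eta:\fra\to\cR$ be a $\Qp$-linear map such that $\eta(Y)$ has constant term $\xi(Y)$. We obtain a homomorphism
$$A\longrightarrow F[[t]]^\times,\qquad Y\longmapsto E_Y:=e^{\xi(Y)}\exp\big(\eta(Y)-\xi(Y)\big),$$
and $E_Y'/E_Y=\eta(Y)'$, where the prime denotes $d/dt$.

\begin{lemma}\label{kummer}
Suppose that $\int_AE_Y\,df(Y)=0$ in $F[[t]]$ for all $f\in\frp$. Then $E_Y\in\cF$ for all $Y\in\frp^\chi$.
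\end{lemma}
\begin{proof}
On a small open subgroup of $A$ the series $\exp\eta(Y)$ converges in $\cR$ to $E_Y$, and it depends continuously on $Y$. Hence $A'=\{Y\in A:E_Y\in\cF\}$ is an open subgroup, and
$$\int_{Y_0+A'}E_Y\,df(Y)\in\cF E_{Y_0}\qquad(Y_0\in A,\ f\in KA).$$
The field $\cF$ contains all roots of unity. By Kummer theory the $E_{Y_0}$, with $Y_0$ running through representatives of $A/A'$, are linearly independent over $\cF$. For $f\in\frp$ each of the displayed integrals therefore vanishes. Setting $t=0$ gives $1_{Y_0+A'}f\in\frp$. So $A'$ controls $\frp$.
\end{proof}

For $\rho\in p^{\mathbb Z}$ let $F\langle t/\rho\rangle$ be the algebra of the closed disc of radius $\rho$. Its Gauss norm $|\cdot|_\rho$ is multiplicative and satisfies $|h'|_\rho\leq|h|_\rho/\rho$. Consequently
\begin{equation}\label{logder}
|h'/h|_\rho\leq1/\rho\qquad\text{for all $h\neq0$ in the fraction field of $F\langle t/\rho\rangle$.}
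\end{equation}
Let $\frd$ be the image of $\frg$ in ${\rm End}(\fra)$.

\begin{lemma}\label{liouville}
\begin{itemize}
\item[(i)] If $\delta\in\frd_F$ is nilpotent, then $\xi\circ\delta=0$.
\item[(ii)] If $\delta\in\frd$ has nilpotent part $\nu$, then $\nu\delta=0$.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases we take $\eta(Y)=\xi(e^{t\delta}Y)$, so that $\eta(Y)'=\eta(\delta Y)$. The vanishing required in Lem. \ref{kummer} holds by (\ref{invariance}).

In case (i) the $\eta(Y)$ are polynomials, and we may take $\cR=F\langle t/\rho\rangle$ with any $\rho$. For $Y\in\frp^\chi$ we get $|\xi(\delta Y)|\leq|\eta(\delta Y)|_\rho\leq1/\rho$. Since $\frp^\chi$ spans $\fra$, the claim follows.

In case (ii) let $\lambda$ run through the eigenvalues of $\delta$. Fix $\epsilon\leq1$ in $p^{\mathbb Z}$ with $|\lambda|\epsilon<\theta$ for all $\lambda$. Given $t_0\in F$, choose $\rho\geq\max(1,|t_0|)$ and then $l$ with $|p^l\lambda|\rho<\theta$ for all $\lambda$. Let $\cR$ be generated over $F\langle t/\rho\rangle$ by the series $e^{\lambda t}$. It is finite over $F\langle t/\rho\rangle$, hence a Banach algebra with continuous Taylor coefficients, and it contains all $\eta(Y)$. Its fraction field $\cF$ is the splitting field of the polynomials $x^{p^l}-e^{p^l\lambda t}$ over the fraction field of $F\langle t/\rho\rangle$.

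The substitution $t\mapsto t_0+t$ embeds $F\langle t/\rho\rangle$ in $F\langle t/\epsilon\rangle$. It sends $e^{p^l\lambda t}$ to $e^{p^l\lambda t_0}(e^{\lambda t})^{p^l}$, all of whose $p^l$-th roots lie in $F\langle t/\epsilon\rangle$ and have norm one. So it extends to an embedding $\sigma$ of $\cF$ in the fraction field of $F\langle t/\epsilon\rangle$, with $|\sigma(e^{\lambda t})|_\epsilon=1$. Derivations extend uniquely to algebraic extensions, so $\sigma$ commutes with $d/dt$. By Lem. \ref{kummer} and (\ref{logder}),
$$|\sigma(\eta(\delta Y))|_\epsilon\leq1/\epsilon\qquad(Y\in\frp^\chi).$$
By linearity the left side is bounded independently of $t_0$ for each $Y\in\fra_F$. If $Y$ is a generalised eigenvector for $\lambda$, then $\eta(\delta Y)=e^{\lambda t}\xi(e^{t\nu}\delta Y)$. The polynomial $t_0\mapsto\xi(e^{t_0\nu}\delta Y)$ is thus bounded on $F$, hence constant. We conclude that $\xi\circ\nu\delta=0$. Finally, $\nu\delta$ preserves $\fra$, on which $\xi$ is injective.
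\end{proof}

\begin{cor}\label{shape}
The Lie algebra $\frd$ is abelian. There is a decomposition into ideals $\fra=\fra_0\oplus\fra_1$ such that $\fra_0\subseteq\frz_2$ and $\frg$ acts diagonalisably on $\fra_{1,F}$ with nonzero weights. If $\fra_1=0$, then $\fra\subseteq\frz$.
\end{cor}
\begin{proof}
The derived algebra of $\frd_F$ is the sum of a Levi subalgebra and of $[\frd_F,{\rm rad}\,\frd_F]$, so it is spanned by nilpotent endomorphisms. By (i) and the injectivity of $\xi$ on $\fra$, we get $[\frd,\frd]=0$. Let $\fra_0\oplus\fra_1$ be the Fitting decomposition for $\frd$, with $\fra_0$ the nilpotent part. On $\fra_0$ statement (ii) says that $\delta^2=0$ for all $\delta\in\frd$. Polarising gives $\delta\delta'\fra_0=0$ for all $\delta,\delta'$, i.e. $\fra_0\subseteq\frz_2$. The elements of $\frd$ which are invertible on $\fra_1$ span $\frd$, and by (ii) they are semisimple on $\fra_1$. The last assertion follows from (i).
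\end{proof}

\subsection{Separating the weights}\label{secweights}

\begin{prop}\label{resonance}
If $\fra\not\subseteq\frz$, then $\frg$ is resonant.
\end{prop}
\begin{proof}
By Cor. \ref{shape} there is a minimal ideal $\frm\subseteq\fra_1$, and it is not central. Let $\mu_1,\dots,\mu_k\in\frg_F^*$ be the distinct weights of $\fra_{1,F}$. Write $\xi=\xi_0+\xi_1+\cdots+\xi_k$ according to the decomposition of $\fra_F$ into $\fra_{0,F}$ and the weight spaces. As $\xi$ is injective on $\frm$, we may assume that $\xi_1(\frm)\neq0$. Then $\mu_1$ is a weight of $\frm_F$. Every element of the abelian algebra $\frd$ is zero or invertible on $\frm$, so
$$\frc(\frm)=\{X\in\frg:\mu_1(X)=0\}.$$
Define $\beta:\fra\to\frg_F^*$ by $\beta(Y)(X)=\xi([X,Y_0])$, where $Y_0$ is the component of $Y$ in $\fra_0$, and let $M=\beta(\fra)$. If $\mu_1=\beta(Y)$ for some $Y$, then $\frc(\frm)=\frc(Y_0)$ by the injectivity of $\xi$, and we are done. We assume $\mu_1\notin M$ and derive a contradiction.

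We may choose $A$ so small that $|\xi_i(Y)|<\theta$ for all $Y\in A$ and $0\leq i\leq k$. The functions
$$c_\alpha(Y)=e^{\xi_0(Y)}\prod_{i=1}^k\frac{\xi_i(Y)^{\alpha_i}}{\alpha_i!}$$
then tend to zero in $C(A,F)$. For small $X$ we have
$$\xi(e^{\ad X}Y)=\xi_0(Y)+\beta(Y)(X)+\sum_{i=1}^ke^{\mu_i(X)}\xi_i(Y).$$
Hence (\ref{invariance}) is precisely the hypothesis of Cor. \ref{separate}, and we obtain
\begin{equation}\label{cosets}
\sum_{\alpha\mu\in\lambda+M}\int_Ac_\alpha\,df=0\qquad(f\in\frp,\ \lambda\in\frg_F^*).
\end{equation}

The classes of the $\mu_i$ generate a free abelian subgroup of the $\Qp$-vector space $\frg_F^*/M$. Choose a homomorphism from this subgroup to $\mathbb Z$, say $\mu_i\mapsto m_i$, with $m_1\neq0$. The integer $\alpha m=\sum_i\alpha_im_i$ depends only on the coset $\alpha\mu+M$. For $s\in F$ with $|s|=1$ and $f\in\frp$, equation (\ref{cosets}) therefore gives
$$\int_A\exp\Big(\xi_0(Y)+\sum_{i=1}^ks^{m_i}\xi_i(Y)\Big)df(Y)=\sum_\alpha s^{\alpha m}\int_Ac_\alpha\,df=0.$$

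Put $s=1+t$ and $\eta(Y)=\xi_0(Y)+\sum_is^{m_i}\xi_i(Y)$. Lem. \ref{kummer} applies to the algebra $\cR$ of any annulus $\rho^{-1}\leq|s|\leq\rho$, embedded in $F[[t]]$ by Taylor expansion at $s=1$. The Gauss norms in the variable $s$ are multiplicative on $\cR$, and $s\,d/ds$ does not increase them. So for $Y\in\frp^\chi$ the Laurent polynomial
$$sE_Y'/E_Y=\sum_{i=1}^km_i\xi_i(Y)s^{m_i}$$
has Gauss norm $\leq1$ at every radius. Its coefficient of $s^{m_1}$ must then vanish. As $\frp^\chi$ spans $\fra_F$, this means $\sum_{m_i=m_1}\xi_i=0$. Restricting to the weight space of $\mu_1$ gives $\xi_1=0$, a contradiction.
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $G$ be a $p$-valuable group with Lie algebra $\frg$, and let $K$ be a finite extension of $\Qp$. The following are equivalent:
\begin{itemize}
\item[(i)] $\frg$ is not resonant.
\item[(ii)] Every faithful prime ideal $P$ of $KG$ is controlled by $G_{\frs_P\oplus\frz}$.
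\item[(iii)] The map $\frp\mapsto\frp KG$ is a bijection from the faithful primes of $KZ$ onto the faithful primes $P$ of $KG$ with $\frs_P=0$.
\end{itemize}
\end{thm}

Following \cite{Jo2}, Def. 1.1, a prime of $KG$ is \emph{standard} if it is the preimage of a centrally generated ideal in the Iwasawa algebra of a torsion free quotient of $G$. A prime $P$ is \emph{virtually standard} if $P\cap KU$ is a finite intersection of standard primes for some open normal subgroup $U$.

\begin{cor}\label{maincor}
Suppose that $\frg$ is nilpotent or is the Lie algebra of a linear algebraic group over $\Qp$. Then {\rm(ii)} and {\rm(iii)} hold. If $\frg$ is moreover soluble, then every faithful prime of $KG$ is controlled by $Z$, and every prime of $KG$ is virtually standard.
\end{cor}

The implication (i)$\Rightarrow$(ii) of the theorem follows from Prop. \ref{reductive} and Prop. \ref{resonance}. For the other implications we need to construct primes. For $A=Z$ the next lemma may be compared with the result of \cite{Jo2}, \S2.4 that $\frp KG$ is completely prime.

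\begin{lemma}\label{lift}
Let $A$ be a closed abelian normal subgroup of $G$ and $\frp$ a faithful $G$-stable prime of $KA$. There is a faithful prime $P$ of $KG$ with $P\cap KA=\frp$ and $\frs_P=0$.
\end{lemma}
\begin{proof}
Since $\frp$ is $G$-stable, $\frp KG$ is an ideal. Put $\frp_0=\frp\cap o[[A]]$. Let $g\in G$ lie in a closed normal subgroup which meets $A$ trivially, and consider the abelian group $C=A\times g^{\Zp}$. The ring $o[[C]]/\frp_0o[[C]]$ is a domain: for $g\neq1$ it is the power series ring in $g-1$ over $o[[A]]/\frp_0$. As a left $o[[C]]$-module, $o[[G]]$ is a product of copies of $o[[C]]$. So $KG/\frp KG$ is nonzero and torsion free over $KC/\frp KC$.

Let $P$ be maximal among the annihilators of nonzero left $KG$-submodules of $KG/\frp KG$. It is prime, and $P\cap KC=\frp KC$ for every $C$ as above. Thus $P\cap KA=\frp$, and for $g\neq1$ as above no nonzero polynomial in $g$ over $K$ lies in $P$. The closed normal subgroups $G\cap(1+P)$ and $G_{\frs_P}$ meet $A$ trivially, so both are trivial.
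\end{proof}

Assume (ii). Given a faithful prime $\frp$ of $KZ$, the prime provided by the lemma is controlled by $Z$. So it equals $\frp KG$, and it meets $KZ$ in $\frp$. Conversely, a faithful prime $P$ with $\frs_P=0$ is generated by the faithful prime $P\cap KZ$. This proves (iii). The remaining implication (iii)$\Rightarrow$(i) is contained in the next proposition.

\begin{prop}\label{exotic}
If $\frg$ is resonant, then $KG$ has a faithful prime $P$ with $\frs_P=0$ which is not controlled by $Z$.
\end{prop}
\begin{proof}
Let $\frc=\frc(\frm)=\frc(Y)$ as in subsection \ref{secres}. Since $\frm=[\frg,\frm]$, we have $\frm\subseteq\frc$ and $\frm\cap\frz_2=0$. Also $Y\notin\frz$. Hence $\frb=\frm\oplus\Qp Y\oplus\frz$ is an abelian ideal. Recall that $\frm$ is a line over the field generated by the action of $\frg$. So there are a finite extension $K'$ of $K$, a linear map $\mu:\frg\to K'$ with kernel $\frc$, and a linear injection $\iota:\frm\to K'$ such that $\iota([X,V])=\mu(X)\iota(V)$. Because $\frc=\frc(Y)$, the rule $[X,Y]\mapsto\mu(X)$ is well defined and injective on $[\frg,Y]$. After enlarging $K'$ it extends to a linear injection $\zeta:\frz\to K'$.

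Let $o'$ be the valuation ring of $K'$ and let $A=p^jG_\frb$ with $j$ large. Define a continuous homomorphism $x:A\to o'[[T]]^\times$ by
$$x(V+bY+V')=\exp\big(\iota(V)(1+T)\big)\,(1+T)^b\,e^{\zeta(V')}\qquad(V\in\frm,\ V'\in\frz).$$
It is injective, since $1+T$, $\log(1+T)$ and $1$ are linearly independent. The kernel $\frp$ of the induced map $KA\to o'[[T]][1/p]$ is therefore a faithful prime. For $g\in G$ the number $\mu(\log g)$ is an eigenvalue of $\ad\log g$, so $q=e^{\mu(\log g)}$ is defined by (\ref{lattice}). We have $\iota(\Ad(g)V)=q\,\iota(V)$ and $\Ad(g)Y=Y+[\log g,Y]$. Thus $x\circ\Ad(g)$ is the composite of $x$ with the continuous automorphism $1+T\mapsto q(1+T)$ of $o'[[T]]$. So $\frp$ is $G$-stable. Let $P$ be given by Lem. \ref{lift}.

The group $A'=A\cap(\frm\oplus\Qp Y)$ meets $Z$ trivially. If $Z$ controlled $P$, the proper ideal $P\cap KA'$ would be stable under all locally constant functions on $A'$, and would be zero by Prop. \ref{control}(i). But $o'[[T]]$ is a finite module over $o[[A\cap\Qp Y]]$. Any nontrivial element of $A\cap\frm$ therefore satisfies a monic equation over this ring modulo $\frp$, and $P\cap KA'\neq0$.
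\end{proof}

The theorem is now proved. In Cor. \ref{maincor} everything except the last assertion follows from Lem. \ref{algebraic}. For that assertion let $P$ be any prime, and let $\bar P$ be its image in $K\bar G$, where $\bar G=G/(G\cap(1+P))$. Choose an open normal uniform subgroup $\bar U\subseteq\bar G$. Then $\bar P\cap K\bar U$ is the intersection of a finite $G$-orbit of primes $P_i$ (\cite{Pa}, Lem. 14.2). The groups $\bar U\cap(1+P_i)$ are conjugate and have trivial intersection. Their Lie algebras are ideals in a quotient of $\frg$, so they are $G$-stable, hence equal, hence zero. As $\bar U$ is torsion free, each $P_i$ is faithful. By Lem. \ref{algebraic} and the theorem, each $P_i$ is controlled by the centre of $\bar U$. So $P$ is virtually standard.

\begin{example}\label{counter}
Put $\lambda=1+p^2$ and $q=\lambda^{p^2}$. Let $A\simeq\Zp^3$ have topological generators $a,b,z$, written multiplicatively, and let $G=A\rtimes\gamma^{\Zp}$ with
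$$\gamma a\gamma^{-1}=a^q,\qquad\gamma b\gamma^{-1}=bz^{p^2},\qquad\gamma z\gamma^{-1}=z.$$
This is a soluble uniform group with centre $z^{\Zp}$. The elements
$$z-\lambda\qquad\text{and}\qquad a-\exp(p^2b)$$
generate an ideal of $o[[A]]$ with quotient $o[[b-1]]$. It is $\gamma$-stable, because $a^q$ and $\exp(p^2bz^{p^2})$ both map to $\exp(qp^2b)$. The quotient of $o[[G]]$ by these two elements consists of the power series in $b-1$ and $\gamma-1$, subject to $\gamma b=qb\gamma$. It is $o$-torsion free and reduces to a commutative power series ring over the residue field, so it is a domain. The two elements therefore generate a completely prime ideal $P$ of $KG$, which is visibly faithful.

For every open subgroup $U$ the ideal $P\cap KU$ is again a faithful prime. The last paragraph of the proof of Prop. \ref{exotic} shows that it is not controlled by $Z(U)$. Since $KZ(U)$ is the centre of $KU$ (\cite{Ar1}, Cor. A), the prime $P$ is not virtually standard. Thus \cite{Jo2}, Conj. 1.2 fails for every $p$, although for this very group its analogue modulo $p$ holds by \cite{Jo1}.
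\end{example}

\appendix

\section{Controlling subgroups}

We prove Prop. \ref{control}. If $\varphi$ is a function on $G/H$, then $\varphi(xy)=x(\varphi y)$ for $x\in KH$ and $y\in KG$. This gives one direction of (i).

Conversely, suppose that $I$ is stable under the locally constant functions on $G/H$, and put $I_0=I\cap o[[G]]$. We use the compact topology of $o[[G]]$, in which all right ideals are closed. Choose a continuous section $s:G/H\to G$ and define $r:G\to H$ by $r(g)=g\,s(gH)^{-1}$. Let $\{\Omega\}$ run through finer and finer partitions of $G/H$ into compact open sets, with base points $x_\Omega\in\Omega$. By uniform continuity, every $f\in o[[G]]$ satisfies
$$r_*f=\lim\sum_\Omega(1_\Omega f)\,s(x_\Omega)^{-1},\qquad f=\lim\sum_\Omega r_*(1_\Omega f)\,s(x_\Omega).$$
The first formula shows that $r_*I_0\subseteq I_0\cap o[[H]]$. The second then shows that $I_0=(I_0\cap o[[H]])\,o[[G]]$, which proves (i).

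\vskip8pt

If $(H_i)$ is a family of closed normal subgroups, then $G/\bigcap_iH_i$ embeds in $\prod_iG/H_i$. Its algebra of locally constant functions is thus generated by those of the groups $G/H_i$, and (ii) follows from (i).

\vskip8pt

In the situation of (iii), $I$ is stable under all polynomial functions on $G/H\simeq\Zp^k$. These are dense in $C(G/H,K)$, the ideal $I$ is closed for the norm, and $\|\varphi f\|\leq\|\varphi\|\|f\|$. So $I$ is stable under all continuous functions on $G/H$, and (i) applies.

\end{document}
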